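\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sD{{\cal D}}
\def\sL{{\cal L}}
\def\sX{{\cal X}}
\def\bB{{\mathbb B}}
\def\bR{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{\Large \bf Time fractional equations with rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the initial values $f$ for which the general time fractional equation attached to a strongly continuous semigroup $\{T_s\}$ has a strong solution, whatever the underlying subordinator. For driftless subordinators the necessary and sufficient condition is that $s\mapsto sT_sf$ be Lipschitz on $[0,1]$; there are similar criteria when a drift is allowed. Every initial value is admissible if and only if the semigroup is analytic. We also prove that an inverse subordinator with Laplace exponent $\phi$ smooths every semigroup at the rate $\phi(1/t)$ if and only if $\limsup_{\lambda\to\infty}\lambda\phi'(\lambda)/\phi(\lambda)<1$. No regularity of the L\'evy measure is assumed.
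\end{abstract}

\section{Introduction}

Equations with memory in the time variable are a standard model for particles whose motion is interrupted by long periods of trapping (see \cite{MK}). The basic example is $\partial_t^\beta u=\sL u$, where $\partial^\beta_t$ is the Caputo derivative of order $\beta\in(0,1)$ and $\sL$ generates a Markov process $X$. By the work of Baeumer and Meerschaert \cite{BM} and of Meerschaert and Scheffler \cite{MS1}, its solution with initial value $f$ is $\E_x[f(X_{E_t})]$, with $E_t$ an independent inverse $\beta$-stable subordinator. Chen \cite{C} extended this representation to general subordinators, for initial values in the domain of $\sL$. The formula itself makes sense for far rougher $f$. We ask when it still solves the equation.

Let $S=\{S_s;s\geq0\}$ be a subordinator with drift $\kappa\geq 0$ and L\'evy measure $\mu$, so that $\E[e^{-\lambda S_s}]=e^{-s\phi(\lambda)}$ with
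$$
\phi(\lambda)=\kappa\lambda+\int_0^\infty(1-e^{-\lambda y})\,\mu(dy).
$$
All subordinators in this paper are strictly increasing, that is, $\kappa>0$ or $\mu(0,\infty)=\infty$. In particular a driftless one has infinite L\'evy measure. The inverse $E_t=\inf\{s>0:S_s>t\}$ is then continuous in $t$. Set $w(y)=\mu(y,\infty)$ and
$$
\partial^w_t g(t)=\frac{d}{dt}\int_0^t w(t-r)(g(r)-g(0))\,dr .
$$
Let $\{T_s;s\geq 0\}$ be a strongly continuous semigroup on a Banach space $(\bB,\|\cdot\|)$, with generator $(\sL,\sD(\sL))$. We consider
\begin{equation}\label{e:eq}
(\kappa\partial_t+\partial_t^w)u=\sL u\quad\hbox{for }t>0,\qquad u(0)=f\in\bB .
\end{equation}
A continuous function $u:[0,\infty)\to\bB$ with $u(0)=f$ is a {\it strong solution} of \eqref{e:eq} if
\begin{description}
\item{(i)} $u(t)\in\sD(\sL)$ for every $t>0$, and $\sL u$ is bounded on compact subsets of $(0,\infty)$;
\item{(ii)} $z(t):=\kappa(u(t)-f)+\int_0^tw(t-r)(u(r)-f)\,dr$ is differentiable in $\bB$ at every $t>0$, and $z'(t)=\sL u(t)$.
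\end{description}
It is a {\it classical solution} if moreover $\sL u$ is continuous on $(0,\infty)$. The only candidate will turn out to be
\begin{equation}\label{e:u}
u(t)=\E\left[T_{E_t}f\right],
\end{equation}
which equals $\E_x[f(X_{E_t})]$ when $\{T_s\}$ is the transition semigroup of $X$. By \cite[Theorem 2.3]{C}, \eqref{e:u} is a classical solution if $f\in\sD(\sL)$, the semigroup is uniformly bounded and $\mu$ is infinite. Our main theorem replaces the hypothesis $f\in\sD(\sL)$ by conditions that are necessary and sufficient.

\begin{thm}\label{T:1}
Let $f\in\bB$. A strong solution of \eqref{e:eq}, if there is one, is given by \eqref{e:u}. Furthermore:
\begin{description}
\item{\rm (i)} A strong solution exists for every driftless subordinator if and only if $s\mapsto sT_sf$ is Lipschitz on $[0,1]$.
\item{\rm (ii)} A strong solution exists for every subordinator if and only if $s\mapsto sT_sf$ is Lipschitz on $[0,1]$ and $C^1$ on $(0,1]$.
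\item{\rm (iii)} A classical solution exists for every subordinator if and only if $s\mapsto sT_sf$ is $C^1$ on $[0,1]$.
\end{description}
\end{thm}

Every $f\in\sD(\sL)$ satisfies the condition in (iii). For the heat semigroup every $f$ does. More precisely, we have the following.

\begin{cor}\label{C:1}
The following are equivalent.
\begin{description}
\item{\rm (a)} The semigroup $\{T_s\}$ is analytic.
\item{\rm (b)} For every subordinator and every $f\in\bB$, \eqref{e:u} is a classical solution of \eqref{e:eq}.
\item{\rm (c)} For every driftless subordinator and every $f\in\bB$, $\E[T_{E_1}f]\in\sD(\sL)$.
\end{description}
If $M_0:=\sup_{s>0}\|T_s\|$ and $M_1:=\sup_{s>0}s\|\sL T_s\|$ are finite, then for every subordinator
\begin{equation}\label{e:an}
\|\sL u(t)\|\leq(4M_0+2M_1+4)\,\phi(1/t)\,\|f\|,\qquad t>0,\ f\in\bB .
\end{equation}
\end{cor}

The rate $\phi(1/t)$ is optimal for each subordinator (Example \ref{E:1}). When the semigroup does not smooth, the time change may do so instead, as it does for the Caputo derivative. Our second theorem identifies the subordinators for which this happens at the same rate.

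\begin{thm}\label{T:2}
For a subordinator $S$ the following are equivalent.
\begin{description}
\item{\rm (a)} $\displaystyle\limsup_{\lambda\to\infty}\lambda\phi'(\lambda)/\phi(\lambda)<1$.
\item{\rm (b)} For every strongly continuous semigroup there is a constant $C$ such that, for every $f\in\bB$, \eqref{e:u} is a classical solution of \eqref{e:eq} and
\begin{equation}\label{e:sm}
\|\sL u(t)\|\leq C\phi(1/t)\|f\|,\qquad 0<t\leq 1.
\end{equation}
\item{\rm (c)} There is a constant $C$ such that, for $0<t\leq1$, $E_t$ has a density whose total variation on $\bR$ is at most $C\phi(1/t)$.
\item{\rm (d)} The estimate \eqref{e:sm} holds for the translation group on $L^2(\bR)$.
\end{description}
If $\sup_{\lambda>0}\lambda\phi'(\lambda)/\phi(\lambda)<1$ and the semigroup is uniformly bounded, then \eqref{e:sm} holds for all $t>0$.
\end{thm}

The smoothing results known to us for these equations assume that $\sL$ is self-adjoint, or that $\phi$ satisfies a sector or regularity condition in the complex plane; see Remarks \ref{R:1} and \ref{R:2}. Here $\mu$ may be purely atomic and $S_s$ need not have a density. The existence proofs rest on the identity \eqref{e:key} below, which expresses $\sL u$ through the better behaved quantity $\sL\,\E[E_tT_{E_t}f]$. Necessity in Theorem \ref{T:1} comes from a Baire category argument on L\'evy measures. Theorem \ref{T:2} needs in addition a bound on $\partial_s^2\P(S_s\leq x)$ that is uniform in $x$.

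Section \ref{S:2} contains the proofs of Theorem \ref{T:1} and Corollary \ref{C:1}. In Section \ref{S:3} we prove Theorem \ref{T:2} and show that, without its condition (a), smoothing can fail at every $t>0$ even for a driftless subordinator with completely monotone L\'evy density.

\section{Strong solutions of general time fractional equations}\label{S:2}

Fix $M\geq1$ and $\omega\geq0$ with $\|T_s\|\leq Me^{\omega s}$. We use without comment that the closed operator $\sL$ commutes with Bochner integrals whenever both integrals converge. For a measure $\nu$ on $[0,\infty)$, write $(\nu*g)(t)=\int_{[0,t]}g(t-y)\,\nu(dy)$, and let $(1*g)(t)=\int_0^tg(r)\,dr$. If $\nu$ is locally finite and $g$ is continuous with $g(0)=0$, then $\nu*g$ is continuous. Define
$$
b(dy)=\kappa\delta_0(dy)+w(y)\,dy,\qquad m(dy)=\kappa\delta_0(dy)+y\,\mu(dy),\qquad a=b-m .
$$
The Laplace transforms of $b$ and $m$ are $\phi(\lambda)/\lambda$ and $\phi'(\lambda)$. We have $b[0,t]=\kappa+\int_0^\infty(y\wedge t)\mu(dy)$, so $a[0,t]=tw(t)$. Since $1-e^{-x}\leq 1\wedge x\leq2(1-e^{-x})$,
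\begin{equation}\label{e:mass}
t\phi(1/t)\leq b[0,t]\leq2t\phi(1/t),\qquad m[0,t]\leq 2t\phi(1/t),\qquad |a|[0,t]\leq4t\phi(1/t).
\end{equation}
Next,
\begin{equation}\label{e:tail}
\P(S_s<t)\leq\P(E_t>s)\leq\P(S_s\leq t)\leq e^{\lambda t-s\phi(\lambda)},\qquad\lambda>0 .
\end{equation}
As $\phi$ is unbounded, $\E[e^{cE_t}]$ is finite and exponentially bounded in $t$ for every $c\geq0$. Taking $\lambda=1/t$ gives $\E[E_t^k]\leq e\,k!\,\phi(1/t)^{-k}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:mom}
\E\big[E_t^ke^{cE_t}\big]\leq C\phi(1/t)^{-k},\qquad0<t\leq t_0,
\end{equation}
where $C=C(k,c,t_0,\phi)$ depends only on $k$ when $c=0$.

For a continuous, exponentially bounded $\zeta:[0,\infty)\to\bB$, put $\<\zeta\>(t)=\E[\zeta(E_t)]$. This function is again continuous and exponentially bounded, and $\<\zeta\>(0)=\zeta(0)$. We write $s\zeta$ for the function $s\mapsto s\zeta(s)$.

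\begin{lemma}\label{L:id}
Let $\zeta$ be as above and $\eta(s)=\int_0^s\zeta(r)\,dr$. Then for every $t\geq0$,
\begin{eqnarray}
(1*\<\zeta\>)(t)&=&(b*\<\eta\>)(t),\label{e:id1}\\
t\,\<\zeta\>(t)&=&(a*\<\eta\>)(t)+(m*\<s\zeta\>)(t).\label{e:id2}
\end{eqnarray}
\end{lemma}

\pf Both sides of each identity are continuous in $t$, because $\<\eta\>$ and $\<s\zeta\>$ vanish at $0$. So it is enough to compare Laplace transforms for large $\lambda$. By \eqref{e:tail}, $\int_0^\infty\lambda e^{-\lambda t}\P(E_t>s)\,dt=e^{-s\phi(\lambda)}$. Let $Z$ be the Laplace transform of $\zeta$, and write $\phi$ for $\phi(\lambda)$. The transforms of $\<\zeta\>$, $\<\eta\>$ and $\<s\zeta\>$ are then $\phi Z(\phi)/\lambda$, $Z(\phi)/\lambda$ and $-\phi Z'(\phi)/\lambda$. This gives \eqref{e:id1} at once, and \eqref{e:id2} follows from
$$
-\frac{d}{d\lambda}\,\frac{\phi Z(\phi)}{\lambda}=\Big(\frac\phi\lambda-\phi'\Big)\frac{Z(\phi)}{\lambda}+\phi'\cdot\frac{-\phi Z'(\phi)}{\lambda}.
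$$
\qed

From now on $u$ denotes the function \eqref{e:u}. For $\zeta(s)=T_sf$ we have $\eta(s)\in\sD(\sL)$ and $\sL\eta(s)=T_sf-f$. Hence \eqref{e:id1} shows that for every $f\in\bB$,
\begin{equation}\label{e:mild}
(1*u)(t)\in\sD(\sL)\quad\hbox{and}\quad\sL(1*u)(t)=(b*(u-f))(t)=z(t).
\end{equation}
We will also use, for every $f\in\bB$,
\begin{equation}\label{e:Th}
\Theta(s):=\sL\int_0^srT_rf\,dr=\int_0^s(T_sf-T_rf)\,dr .
\end{equation}

\begin{lemma}\label{L:crit}
Suppose that $\E[E_tT_{E_t}f]\in\sD(\sL)$ for every $t>0$, and that
$$
v(t):=\sL\,\E\left[E_tT_{E_t}f\right]
$$
is continuous on $(0,\infty)$ and bounded near $0$. Set $v=0$ on $(-\infty,0]$. Then $u$ is a strong solution of \eqref{e:eq}, and for $t>0$,
\begin{eqnarray}
t\,\sL u(t)&=&(a*(u-f))(t)+(m*v)(t),\label{e:key}\\
\|\sL u(t)\|&\leq&\phi(1/t)\Big(4\sup_{r\leq t}\|u(r)-f\|+2\sup_{r\leq t}\|v(r)\|\Big).\label{e:bd}
\end{eqnarray}
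For each $t_1>0$, the function $t\mapsto\sL u(t)-\mu(\{t_1\})\,v(t-t_1)$ is continuous at $t_1$. In particular, $u$ is a classical solution if $v(0+)=0$ or if $\mu$ has no atoms.
\end{lemma}

\pf Take $\zeta(s)=T_sf$ in \eqref{e:id2}. Both terms on the right belong to $\sD(\sL)$, and applying $\sL$ gives \eqref{e:key}. Then \eqref{e:bd} follows from \eqref{e:mass}. The function $a*(u-f)$ is continuous. If the atom at $t_1$ is removed from $m$, then $m*v$ becomes continuous at $t_1$ by dominated convergence, since $v$ is locally bounded and continuous on $\bR\setminus\{0\}$. That atom contributes $(t_1/t)\mu(\{t_1\})v(t-t_1)$ to $\sL u(t)$. This proves the continuity assertion.

By \eqref{e:mild}, $z(t)-z(t_1)=\int_{t_1}^t\sL u(r)\,dr$. To conclude that $z'(t_1)=\sL u(t_1)$, it therefore suffices to show that $\int_0^\delta v(r)\,dr=o(\delta)$ as $\delta\downarrow0$. By \eqref{e:id1} with $\zeta(s)=sT_sf$, this integral equals $(b*\<\Theta\>)(\delta)$. Now $\|\Theta(s)\|\leq s\,\eps(s)$, where $\eps(s)=2\sup_{r\leq s}\|T_rf-f\|$ is increasing, exponentially bounded, and tends to $0$ at $0$. So by \eqref{e:mass} and \eqref{e:mom},
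$$
\Big\|\int_0^\delta v(r)\,dr\Big\|\leq2\delta\phi(1/\delta)\,\E[E_\delta\,\eps(E_\delta)]\leq C\delta\left(\E[\eps(E_\delta)^2]\right)^{1/2}=o(\delta).
$$
\qed

\begin{lemma}\label{L:dens}
Suppose $\kappa=0$. For every $t>0$, $E_t$ has the density $h_t(s)=\E[w(t-S_s);S_s<t]$. For every $c\geq0$, the map $t\mapsto h_t$ is continuous from $(0,\infty)$ to $L^1((0,\infty);e^{cs}ds)$.
\end{lemma}

\pf The first assertion is known \cite[Theorem 3.1]{MS2}. It follows from the compensation formula and Kesten's theorem, by which $S_{E_t-}<t<S_{E_t}$ a.s.\ for each $t>0$ when $\kappa=0$ \cite[Proposition III.2 and Theorem III.4]{Be}. Let $t_n\to t>0$. The function $y\mapsto w(y)1_{\{y>0\}}$ is lower semicontinuous, so $\liminf_nh_{t_n}\geq h_t$ by Fatou's lemma. By dominated convergence, $(h_t-h_{t_n})^+\to0$ in $L^1(e^{cs}ds)$. Since also $\int e^{cs}h_{t_n}(s)\,ds=\E[e^{cE_{t_n}}]\to\E[e^{cE_t}]$, we get $h_{t_n}\to h_t$ in that space. \qed

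For $x,f\in\bB$ define
$$
|x|_*=\sup_{0<\delta\leq1}\frac{\|T_\delta x-x\|}{\delta},\qquad[f]=\sup_{0<s\leq1}s\,|T_sf|_* .
$$
The Favard seminorm $|\cdot|_*$ is lower semicontinuous on $\bB$ and satisfies $|T_sx|_*\leq Me^{\omega s}|x|_*$. On $\sD(\sL)$ we have $\|\sL x\|\leq|x|_*\leq Me^\omega\|\sL x\|$. Thus $[f]<\infty$ as soon as $s|T_sf|_*$ is bounded for small $s$, and then
\begin{equation}\label{e:W}
s\,|T_sf|_*\leq[f]\,W(s)\quad\hbox{for all }s>0,\qquad\hbox{where }W(s):=M(1+s)e^{\omega s}.
\end{equation}
The identity $(s+\delta)T_{s+\delta}f-sT_sf=\delta T_{s+\delta}f+s(T_\delta-I)T_sf$ shows that $[f]<\infty$ if and only if $s\mapsto sT_sf$ is Lipschitz on $[0,1]$. This function is $C^1$ on $(0,1]$ if and only if $T_sf\in\sD(\sL)$ for all $s>0$. It is $C^1$ on $[0,1]$ if and only if, in addition, $s\sL T_sf\to0$ as $s\to0$. So Theorem \ref{T:1} is contained in the following more precise statement.

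\begin{thm}\label{T:main}
Let $f\in\bB$.
\begin{description}
\item{\rm (a)} Suppose that $[f]<\infty$, and that either $\kappa=0$ or $T_sf\in\sD(\sL)$ for all $s>0$. Then $u$ is a strong solution of \eqref{e:eq}, $\sL u$ is continuous at every $t>0$ that is not an atom of $\mu$, and
$$
\|\sL u(t)\|\leq C\phi(1/t)\big(\|f\|+[f]\big),\qquad0<t\leq t_0,
$$
with $C=C(M,\omega,t_0,\phi)$. If $T_sf\in\sD(\sL)$ for all $s>0$ and $s\sL T_sf\to0$ as $s\to0$, then $u$ is a classical solution.
\item{\rm (b)} Every strong solution of \eqref{e:eq} coincides with $u$.
\item{\rm (c)} If $[f]=\infty$, there is a driftless subordinator with absolutely continuous L\'evy measure for which $u(1)\notin\sD(\sL)$. If $u$ is a strong solution for every subordinator, then $T_sf\in\sD(\sL)$ for all $s>0$. If it is a classical solution for every subordinator, then also $s\sL T_sf\to0$ as $s\to0$.
\end{description}
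\end{thm}

\pf (a) (Existence) We check the hypotheses of Lemma \ref{L:crit}, with $\|v(t)\|\leq[f]\,\E[W(E_t)]$. The estimate then follows from \eqref{e:bd}.

Suppose first that $T_sf\in\sD(\sL)$ for all $s>0$. Then $s\sL T_sf$ is continuous on $(0,\infty)$, with norm at most $[f]W(s)$ by \eqref{e:W}. Hence
\begin{equation}\label{e:v}
v(t)=\E\left[E_t\,\sL T_{E_t}f\right].
\end{equation}
Since $E_t>0$ a.s.\ for $t>0$, dominated convergence shows that $v$ is continuous on $(0,\infty)$. It also shows that $v(0+)=0$ if $s\sL T_sf\to0$.

Suppose next that $\kappa=0$. For $h\in L^1(W(s)ds)$ let $x_h=\int_0^\infty sT_sf\,h(s)\,ds$. If $h\in C_c^1(0,\infty)$, then $x_h\in\sD(\sL)$, and by \eqref{e:W},
$$
\|\sL x_h\|\leq|x_h|_*\leq[f]\int_0^\infty|h(s)|W(s)\,ds .
$$
Such $h$ are dense and $\sL$ is closed, so the same is true for all $h\in L^1(W(s)ds)$. Thus $v(t)=\sL x_{h_t}$ is defined and obeys the required bound. It is continuous on $(0,\infty)$ by Lemma \ref{L:dens}.

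\medskip

(b) (Uniqueness) Let $\tilde u$ be a strong solution. The corresponding function $z$ has a locally bounded derivative on $(0,\infty)$, so $z(t)-z(\eps)=\sL\int_\eps^t\tilde u(r)\,dr$ for $0<\eps<t$. Letting $\eps\to0$, we find that $\tilde u$ satisfies \eqref{e:mild}. Therefore $d=\tilde u-u$ is continuous and $\sL(1*d)=b*d$.

The operators $R(t)x=\E[T_{E_t}x]$ commute with $\sL$, and $\sL(1*R)=b*(R-I)$ on $\bB$ by \eqref{e:mild}. Computing $\sL(1*R*d)$ in two ways gives $b*R*d=b*R*d-b*1*d$, that is, $b*1*d=0$. The potential measure $U$ of $S$ has Laplace transform $1/\phi$, so $U*b$ is Lebesgue measure. Hence $1*1*d=0$ and $d=0$.

\medskip

(c) (Necessity) For a finite nonzero measure $\nu$ on $[0,1]$, let $S^\nu$ be the subordinator with drift $\nu(\{0\})$ and L\'evy measure $x^{-1}\nu(dx)$ on $(0,1]$. We only use those $\nu$ for which $S^\nu$ is strictly increasing. Let $E^\nu$ be its inverse and put $u^\nu=\E[T_{E^\nu_1}f]$.

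If $\nu_k\to\nu$ weakly, the Laplace exponents converge, so $S_s^{\nu_k}\to S^\nu_s$ in law. Moreover $\P(S^\nu_s=1)\leq\P(E^\nu_1=s)=0$ for all but countably many $s$. By \eqref{e:tail}, $E^{\nu_k}_1\to E_1^\nu$ in law, and each exponential moment stays bounded. Consequently $u^{\nu_k}\to u^\nu$ in $\bB$.

Identify densities with measures, and let
$$
\sX=\Big\{\rho\in L^1(0,1):\ \rho\geq0,\ \int_0^1x^{-1}\rho(x)\,dx=\infty\Big\}.
$$
By Fatou's lemma this is a $G_\delta$ subset of the positive cone of $L^1(0,1)$, hence a Baire space. Assume that $u^\rho\in\sD(\sL)$ for every $\rho\in\sX$. We will show that $[f]<\infty$.

The closed sets $\{\rho\in\sX:|u^\rho|_*\leq n\}$ cover $\sX$. So there are $n$, $\eps>0$ and $\rho_0\in\sX$ such that $|u^\rho|_*\leq n$ whenever $\rho\in\sX$ and $\|\rho-\rho_0\|_1<4\eps$. Choose $\delta\in(0,1/2)$ with $\int_0^\delta\rho_0<\eps$, and let $\rho_1=\rho_01_{[\delta,1]}$. For $0\leq\sigma<\delta/\eps$ put $y=1-\eps\sigma$ and
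$$
\nu_\sigma=\rho_1(x)\,dx+\eps\delta_0+\eps y\,\delta_y .
$$
This measure is the weak limit of
$$
\rho_1+k^{-1}\rho_0+\eps k1_{(0,1/k)}+\eps yk1_{(y-1/k,\,y)}\in\sX,
$$
and these densities lie within $4\eps$ of $\rho_0$ for large $k$. Therefore $|u^{\nu_\sigma}|_*\leq n$.

Now $S_s^{\nu_\sigma}=\eps s+J_s+yN_s$. Here $J$ is a compound Poisson process with some rate $c\geq0$ and jumps of size at least $\delta$, and $N$ is an independent Poisson process with rate $\eps$. Since $2y>1$ and $1-y=\eps\sigma<\delta$,
$$
\P(S^{\nu_\sigma}_s\leq1)=e^{-\eps s}\,\P(\eps s+J_s\leq1)+g(s)1_{\{s\leq\sigma\}},\qquad g(s):=\eps s\,e^{-(\eps+c)s}.
$$
The first term does not depend on $\sigma$. It follows that
$$
u^{\nu_\sigma}-u^{\nu_0}=g(\sigma)T_\sigma f-\int_0^\sigma g'(s)T_sf\,ds .
$$
The last integral lies in $\sD(\sL)$, and its image under $\sL$ is $g'(\sigma)T_\sigma f-g'(0)f-\int_0^\sigma g''(s)T_sf\,ds$, which is bounded in $\sigma$. So $g(\sigma)|T_\sigma f|_*$ is bounded for $0<\sigma<\delta/\eps$, and $[f]<\infty$.

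For the second assertion take $S_s=s$. For the third take $\kappa=1$ and $\mu=\delta_1$. By what has been proved, Lemma \ref{L:crit} and \eqref{e:v} apply, and the continuity of $\sL u$ at $t=1$ forces $v(0+)=0$. For $t<1$, $E_t$ is the minimum of $t$ and a standard exponential variable. Thus
$$
v(t)=e^{-t}\,t\sL T_tf+\int_0^te^{-s}s\sL T_sf\,ds,
$$
and so $t\sL T_tf\to0$. \qed

\noindent{\bf Proof of Corollary \ref{C:1}.} The semigroup is analytic if and only if $T_s\bB\subset\sD(\sL)$ for $s>0$ and $\sup_{0<s\leq1}s\|\sL T_s\|<\infty$; see \cite[Theorem II.4.6]{EN}, applied after an exponential rescaling. In that case $s\sL T_sf\to0$ for $f\in\sD(\sL)$, and so by density for all $f$. Theorem \ref{T:main}(a) then gives (b), and \eqref{e:an} follows from \eqref{e:bd} and \eqref{e:v}. Clearly (b) implies (c).

Under (c), Theorem \ref{T:main}(c) gives $[f]<\infty$ for all $f$. By the uniform boundedness principle, $[f]\leq C\|f\|$. Hence $s\|\sL T_sf\|\leq C\|f\|$ for $f\in\sD(\sL)$ and $0<s\leq1$. This extends to all $f\in\bB$ because $\sL$ is closed, and (a) follows. \qed

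\begin{remark}\label{R:1}\rm
\begin{description}
\item{(i)} For $f\in\sD(\sL)$, existence and the representation \eqref{e:u} are treated in \cite{C}, in \cite{T} under further conditions, and for exponentially bounded semigroups in \cite[Theorem 4.3]{BT}. An inhomogeneous term is added in \cite{CKKW2}. The construction is an instance of Pr\"uss's subordination principle \cite[Chapter 4]{Pr}. The integrated equation \eqref{e:mild} and the convolution argument for uniqueness belong to that theory \cite[Chapter 1]{Pr}; we included the proofs for completeness.

\item{(ii)} For rough data, weak solutions for symmetric semigroups on $L^2$ are constructed in \cite{CKKW1}. When $\sL$ is self-adjoint and nonpositive, a bound of the form \eqref{e:an} follows from the spectral theorem and the estimate for scalar relaxation functions in \cite{VZ}. For the Caputo derivative, the bound $\|\sL u(t)\|\leq Ct^{-\beta}\|f\|$ for small $t$ is classical \cite{Ba}. The theory of analytic and parabolic resolvents in \cite[Chapters 2 and 3]{Pr} covers other kernels, under sector or regularity conditions on their Laplace transforms. For the Laplacian and completely monotone $w$, see \cite{Ko,Si}.

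\item{(iii)} If $\kappa>0$ and $v(0+)=0$, as in Corollary \ref{C:1}(b), then $\partial_tu$ and $\partial^w_tu$ exist separately and are continuous on $(0,\infty)$. For $f\in\sD(\sL)$ this is shown in the note added to the arXiv version of \cite{C}. In general, let $g=u-f$, so that $z=b*g$. From $a[0,y]=yw(y)$ we get $tz=b*(tg)+1*a*g$, while \eqref{e:key} gives $(tz)'=b*g+a*g+m*v$. Thus $b*(tg)=1*(b*g+m*v)$. As $\kappa>0$, a Neumann series provides a locally finite convolution inverse $b^{-1}$. Therefore $tg$ is $C^1$ and $t\,\partial_tu=b^{-1}*m*v$.
\end{description}
\end{remark}

\begin{example}\label{E:1}\rm
\begin{description}
\item{(i)} Brownian motion and the isotropic stable processes have bounded analytic semigroups on $L^1(\bR^d)$ and on the space $C_\infty(\bR^d)$ of continuous functions vanishing at infinity. So does every symmetric Markov process on $L^p$, $1<p<\infty$ \cite{St}. In all these cases $\E_x[f(X_{E_t})]$ is a classical solution for every $f$ and every subordinator.

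\item{(ii)} Let $\sL=\Delta$ on $L^2(\bR^d)$. By Plancherel's theorem and Jensen's inequality, the norm of $f\mapsto\sL u(t)$ is
$$
\sup_{\theta>0}\theta\,\E[e^{-\theta E_t}]\geq\phi(1/t)\exp\big(-\phi(1/t)\E[E_t]\big)\geq e^{-e}\phi(1/t).
$$
So \eqref{e:an} and \eqref{e:sm} are sharp up to a constant, for each subordinator and each $t$.

\item{(iii)} If $\bB$ is reflexive, $|x|_*<\infty$ implies $x\in\sD(\sL)$ \cite[Corollary II.5.21]{EN}. The conditions in (i) and (ii) of Theorem \ref{T:1} then coincide. If in addition $\{T_s\}$ extends to a group, they reduce to $f\in\sD(\sL)$. For such groups the hypothesis of \cite{C} cannot be weakened, even if only driftless subordinators are considered. \qed
\end{description}
\end{example}

\section{Smoothing of arbitrary semigroups by inverse subordinators}\label{S:3}

Suppose that $S$ is driftless, and let
$$
q(r)=\inf\{x>0:w(x)\leq r\}\in(0,\infty),\qquad r>0 .
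$$
The function $q$ decreases to $0$, and $q(r)\leq x$ if and only if $w(x)\leq r$. So $\mu$ is the image of Lebesgue measure under $q$. We may therefore write $S_s=\sum_{\tau\leq s}q(r)$, the sum running over the points $(\tau,r)$ of a Poisson process of unit intensity on $(0,\infty)^2$. We call $r$ the {\it label} of the jump $q(r)$.

\begin{lemma}\label{L:q}
If condition {\rm (a)} of Theorem \ref{T:2} holds, then $\kappa=0$ and there are $\gamma>1$ and $C_0\geq1$ such that
\begin{equation}\label{e:q}
q(\lambda r)\leq C_0\lambda^{-\gamma}q(r)\qquad\hbox{for }\lambda\geq1,\ r\geq1 .
\end{equation}
If $\sup_{\lambda>0}\lambda\phi'(\lambda)/\phi(\lambda)<1$, this holds for all $r>0$.
\end{lemma}

\pf There are $\beta\in(0,1)$ and $x_0>0$ such that $\phi(1/x)\leq(y/x)^\beta\phi(1/y)$ for $0<x\leq y\leq x_0$. In particular $\kappa=0$. Let $G(t)=\int_0^tw(y)\,dy$, and fix $A>1$ with $2A^{\beta-1}\leq1/2$. For $t\leq x_0/A$, \eqref{e:mass} gives $G(t)\leq2A^{\beta-1}G(At)\leq G(At)/2$. Hence
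$$
t\phi(1/t)\leq G(t)\leq G(At)-G(t)\leq Atw(t)\leq AG(t)\leq2At\phi(1/t).
$$
It follows that $w(x)\leq2A(y/x)^\beta w(y)$ for $0<x\leq y\leq x_0/A$.

Let $\gamma=1/\beta$, $r\geq w(x_0/A)$ and $\lambda\geq2A$. Taking $y=q(r)$ and $x=(2A/\lambda)^\gamma y$, we get $w(x)\leq\lambda r$, that is, $q(\lambda r)\leq(2A)^\gamma\lambda^{-\gamma}q(r)$. For $1\leq\lambda<2A$ this inequality holds by monotonicity. Enlarging the constant extends it to all $r\geq1$. Under the stronger hypothesis no restriction on $y$, and hence none on $r$, is needed. \qed

In the next two proofs, constants depend only on $C_0$ and $\gamma$. For a real random variable $Y$, let $Q(Y;x)=\sup_{y}\P(y\leq Y\leq y+x)$ be its concentration function. Put
$$
\Psi(\xi)=\int_0^\infty(1-e^{-i\xi q(r)})\,dr,\qquad\psi={\rm Re}\,\Psi,
$$
so that $\E[e^{-i\xi S_s}]=e^{-s\Psi(\xi)}$. The Kolmogorov--Rogozin inequality would bound $Q(S_s;q(R))$ by a multiple of $R^{-1/2}$. We need an exponent larger than $1$, and obtain it by using many scales at once.

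\begin{lemma}\label{L:conc}
Assume \eqref{e:q}. There are $\theta>1$ and $C$ such that for $R\geq1$ and $s\geq1/8$,
\begin{equation}\label{e:conc}
Q(S_s;q(R))\leq CR^{-\theta}.
\end{equation}
Moreover, for every interval $J$ of length $1/(2q(R))$,
\begin{equation}\label{e:avg}
\int_Je^{-\psi(\xi)/4}\,d\xi\leq C|J|R^{-\theta}.
\end{equation}
\end{lemma}

\pf Adding an independent variable does not increase $Q$, so let $s=1/8$. Fix $\theta\in(1,\gamma)$, and take $K\geq2$ so large that $\ell:=\lfloor(K/2)^\gamma/(4C_0)\rfloor\geq2K^\theta$. Put $d_i=q(2K^i)$. By \eqref{e:q},
\begin{equation}\label{e:sep}
d_{i+1}\leq\ell\,q(K^{i+1})\leq d_i/4,\qquad i\geq0 .
\end{equation}
The jumps up to time $1/8$ with labels in $(K^i,2K^i]$ add up to $Z_i(N_i)$. Here $N_i$ is Poisson with mean $K^i/8$, and $Z_i$ is an independent random walk with steps in $[d_i,q(K^i)]$.

Divide the nonnegative integers into blocks of $\ell$ consecutive integers, and let $p_i(k)=\P(N_i=k)$. The maximum of $p_i$ on a block is at most its mean plus its oscillation there. Since $p_i$ is unimodal,
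$$
\sum_{\rm blocks}\ \max_{k\in{\rm block}}p_i(k)\leq\frac1\ell+2\max_kp_i(k)\leq\frac2\ell\leq K^{-\theta}
$$
for all $i$ from some $i_0=i_0(K,\ell)$ on.

Let $n\geq i_0$, and condition on the walks $Z_{i_0},\dots,Z_n$ and on all jumps outside these groups. Let $(k_i)$ and $(k_i')$, $i_0\leq i\leq n$, be distinct vectors in the same product of blocks, first differing at index $j$. By \eqref{e:sep},
$$
\Big|\sum_iZ_i(k_i)-\sum_iZ_i(k_i')\Big|\geq d_j-\sum_{i>j}\ell\,q(K^i)\geq\frac23d_j>q(K^{n+1}).
$$
So in each product of blocks at most one value of $(N_{i_0},\dots,N_n)$ puts $S_{1/8}$ into a given interval of length $q(K^{n+1})$. Summing over the products of blocks gives $Q(S_{1/8};q(K^{n+1}))\leq K^{-\theta(n-i_0+1)}$, which implies \eqref{e:conc}.

For \eqref{e:avg}, let $Y$ be the difference of two independent copies of $S_{1/8}$. Its characteristic function is $e^{-\psi/4}$. With $x=q(R)$ and $\xi_0\in J$,
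$$
\int_Je^{-\psi/4}\,d\xi\leq C\int_\bR e^{-x^2(\xi-\xi_0)^2/2}\,\E[e^{i\xi Y}]\,d\xi\leq\frac Cx\,\E\big[e^{-Y^2/(2x^2)}\big]\leq\frac Cx\,Q(S_{1/8};x).
$$
\qed

\begin{prop}\label{P:F}
Assume condition {\rm (a)} of Theorem \ref{T:2}. For every $x\in\bR$, the function $F_x(s)=\P(S_s\leq x)$ is $C^2$ on $(0,\infty)$, and
\begin{equation}\label{e:F}
|F_x''(s)|\leq C(s\wedge1)^{-2}F_x(s/2),\qquad s>0,
\end{equation}
with $C$ independent of $x$ and $s$. If $\sup_{\lambda>0}\lambda\phi'(\lambda)/\phi(\lambda)<1$, then $s\wedge1$ may be replaced by $s$.
\end{prop}

\pf It suffices to prove the following claim: under \eqref{e:q}, $F_x$ is $C^2$ on $[1/2,2]$ and $|F_x''|\leq C(C_0,\gamma)$ there.

Indeed, for $s_0\leq1$ the subordinator $s\mapsto S_{s_0s}$ corresponds to the function $q(r/s_0)$, which satisfies \eqref{e:q} with the same constants. So the claim gives $\sup_x|F''_x(s_0)|\leq Cs_0^{-2}$, and the fact that $S_s$ has no atoms follows in the same way from \eqref{e:conc}. Given $s>0$, put $s_1=s-(s\wedge1)/2\geq s/2$. Differentiating
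$$
F_x(\sigma)=\E\big[F_{x-S_{s_1}}(\sigma-s_1);\,S_{s_1}\leq x\big]
$$
twice at $\sigma=s$ yields \eqref{e:F}. If \eqref{e:q} holds for all $r>0$, then $s_0$ is arbitrary and we take $s_1=s/2$. We now prove the claim; throughout, $s\in[1/2,2]$.

\medskip

{\it Step 1: decomposition.} We use the convention $\widehat g(\xi)=\int e^{-i\xi y}g(y)\,dy$. Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1/2,1/2]$. Let $H$ satisfy $H(-\infty)=0$ and $\widehat{H'}=\chi$. Then $H-1_{[0,\infty)}$ decays rapidly. For $j\geq0$ set
$$
x_j=q(2^j),\qquad g_j(y)=H(y/x_{j+1})-H(y/x_j),\qquad f_j(s)=\E[g_j(x-S_s)].
$$
Since $x_j\to0$ and $S_s$ has no atoms,
\begin{equation}\label{e:dec}
F_x(s)=\E\big[H((x-S_s)/x_0)\big]+\sum_{j\geq0}f_j(s).
\end{equation}
We have $|g_j(y)|\leq C(1+|y|/x_j)^{-2}$ and $\widehat g_j(\xi)=(\chi(x_{j+1}\xi)-\chi(x_j\xi))/(i\xi)$. Thus $|\widehat g_j(\xi)|\leq1/|\xi|$, and $\widehat g_j$ is supported in $1/(2x_j)\leq|\xi|\leq1/x_{j+1}$.

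For smooth $g$ that is bounded together with all its derivatives, $\frac d{ds}\E[g(x-S_s)]=\E[{\cal A}g(x-S_s)]$, where ${\cal A}g(y)=\int_0^\infty(g(y-q(r))-g(y))\,dr$. By \eqref{e:q}, $\int_1^\infty q(r)\,dr\leq Cx_0$, so $\|{\cal A}g\|_\infty\leq2\|g\|_\infty+Cx_0\|g'\|_\infty$. As ${\cal A}$ commutes with differentiation, the first term of \eqref{e:dec} is $C^2$ with second derivative bounded by $C$. It remains to show that $\sum_j\sup_s|f_j''(s)|\leq C$.

Fix $j$ and put $R=2^{j+1}$. Write $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ comes from the labels $r\leq R$ and $\Psi_2$ from the labels $r>R$. By Fourier inversion $f_j$ is smooth, and $f_j''={\rm I}+{\rm II}$ with
$$
{\rm I}=\frac1{2\pi}\int\widehat g_j\,e^{i\xi x}\,\Psi_1^2\,e^{-s\Psi}\,d\xi,\qquad
{\rm II}=\frac1{2\pi}\int\widehat g_j\,e^{i\xi x}\,(2\Psi_1+\Psi_2)\Psi_2\,e^{-s\Psi}\,d\xi .
$$

{\it Step 2: the term ${\rm I}$.} Write $S=S^{(1)}+S^{(2)}$ accordingly, so that $S^{(1)}$ is compound Poisson with rate $R$. Then ${\rm I}$ is the second derivative of $\sigma\mapsto\E[g_j(x-S^{(1)}_\sigma-S^{(2)}_s)]$ at $\sigma=s$. Let $N$ be the number of jumps of $S^{(1)}$ up to time $s$. Differentiating the Poisson weights gives
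$$
{\rm I}=s^{-2}\,\E\big[\big((N-Rs)^2-N\big)\,g_j(x-S_s)\big].
$$
Fix $p\in(1,\theta)$, with conjugate exponent $p'$. The $L^{p'}$ norm of $(N-Rs)^2-N$ is at most $CR$. By the decay of $g_j$ and \eqref{e:conc}, $\E[|g_j(x-S_s)|^p]\leq CQ(S_s;x_j)\leq CR^{-\theta}$. H\"older's inequality yields
\begin{equation}\label{e:I}
|{\rm I}|\leq CR^{1-\theta/p}.
\end{equation}

{\it Step 3: the term ${\rm II}$.} By the Cauchy--Schwarz inequality,
$$
|\Psi_1(\xi)|^2\leq R\int_0^R|1-e^{-i\xi q(r)}|^2\,dr\leq2R\,\psi(\xi).
$$
Let $V^2=\int_R^{2R}q(r)^2\,dr$. By \eqref{e:q}, $\int_{2R}^\infty q\leq CRq(2R)\leq C\int_R^{2R}q$. Hence
$$
|\Psi_2(\xi)|\leq|\xi|\int_R^\infty q(r)\,dr\leq C\sqrt R\,V|\xi| .
$$
On the support of $\widehat g_j$ we have $|\xi|q(r)\leq1$ for $r\geq R$, and therefore $\psi(\xi)\geq V^2\xi^2/3$. Since $s\geq1/2$, it follows that on this support
$$
\big|\widehat g_j\,(2\Psi_1+\Psi_2)\Psi_2\,e^{-s\Psi}\big|\leq CRV\sqrt\psi\,e^{-\psi/2}\leq CRVe^{-V^2\xi^2/24}\,e^{-\psi/4}.
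$$
Let $\Lambda=1/(2x_j)$, and apply \eqref{e:avg}, with $2^j$ in place of $R$, on the intervals $\pm[k\Lambda,(k+1)\Lambda]$, $k\geq1$. We obtain
\begin{equation}\label{e:II}
|{\rm II}|\leq CR^{1-\theta}\sum_{k\geq1}V\Lambda\,e^{-(kV\Lambda)^2/24}\leq CR^{1-\theta}\int_0^\infty e^{-y^2/24}\,dy .
\end{equation}
As $\theta/p>1$, the bounds \eqref{e:I} and \eqref{e:II} are summable over $R=2^{j+1}$. The claim follows from \eqref{e:dec}. \qed

\noindent{\bf Proof of Theorem \ref{T:2}.} (a)$\Rightarrow$(b). Fix $t_0\geq1$ and let $0<t\leq t_0$. Since $S_s$ has no atoms, $\P(E_t>s)=F_t(s)$, and $E_t$ has the density $-F_t'$. Put $g(s)=-s^2F_t'(s)$. By \eqref{e:F} and \eqref{e:mom},
$$
\int_0^\infty|g'(s)|e^{\omega s}\,ds\leq2\,\E\big[E_te^{\omega E_t}\big]+C\,\E\int_0^{2E_t}(1\vee s^2)e^{\omega s}\,ds\leq\frac C{\phi(1/t)} .
$$
In particular $g(0+)$ exists, and it is $0$ because $g(s)/s^2$ is integrable. Also $g(s)e^{\omega s}\to0$ as $s\to\infty$, because this function and its derivative are integrable. So for $f\in\sD(\sL)$, an integration by parts gives
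\begin{equation}\label{e:second}
\big\|\E\big[E_t^2\,T_{E_t}\sL f\big]\big\|=\Big\|\int_0^\infty g'(s)T_sf\,ds\Big\|\leq\frac{C\|f\|}{\phi(1/t)} .
\end{equation}
Now apply \eqref{e:id2} with $\zeta(s)=sT_s\sL f$. Then $\<\zeta\>=v$, the norm of $\<s\zeta\>$ is estimated in \eqref{e:second}, and $\eta$ is the function $\Theta$ of \eqref{e:Th}. As $\|\Theta(s)\|\leq2Mse^{\omega s}\|f\|$, \eqref{e:mom} shows that $\<\eta\>$ obeys the bound in \eqref{e:second} too. That bound increases with $t$. So \eqref{e:mass} gives $t\|v(t)\|\leq Ct\|f\|$, that is,
\begin{equation}\label{e:vb}
\sup_{0\leq t\leq t_0}\|v(t)\|\leq C\|f\|,\qquad f\in\sD(\sL).
\end{equation}

For $f\in\sD(\sL)$, $v$ is continuous on $[0,\infty)$ and $v(0)=0$. Since $\sD(\sL)$ is dense and $\sL$ is closed, $v$ is defined for every $f\in\bB$ and retains these properties and \eqref{e:vb}. Lemma \ref{L:crit} now gives (b). Under the hypotheses of the last assertion of the theorem we may take $\omega=0$ and replace $1\vee s^2$ by $1$. The constants then do not depend on $t_0$, which proves that assertion.

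\medskip

(b)$\Rightarrow$(c). Apply (b) to the translation group on $C_\infty(\bR)$ and evaluate at the origin. We get $|\E[f'(E_t)]|\leq C\phi(1/t)\|f\|_\infty$ for $f\in C_c^1(\bR)$. So the distributional derivative of the law of $E_t$ is a measure of total variation at most $C\phi(1/t)$.

\medskip

(c)$\Rightarrow$(d). For the translation group on $L^2(\bR)$, the map $f\mapsto u(t)$ is the Fourier multiplier $\E[e^{i\xi E_t}]$. Thus (d) says that
\begin{equation}\label{e:mult}
\sup_{\xi\in\bR}\big|\xi\,\E[e^{i\xi E_t}]\big|\leq C\phi(1/t),\qquad0<t\leq1,
\end{equation}
and this follows from (c).

\medskip

(d)$\Rightarrow$(a). By concavity, $\lambda\phi'(\lambda)\leq\phi(\lambda)$. If (a) fails, there are $\lambda_n\to\infty$ such that the functions $\phi_n(\lambda)=\phi(\lambda_n\lambda)/\phi(\lambda_n)$ satisfy $\phi_n'(1)\to1$. For $0\leq\lambda\leq1$, concavity gives $\lambda\leq\phi_n(\lambda)\leq1-(1-\lambda)\phi_n'(1)$, so $\phi_n(\lambda)\to\lambda$.

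For fixed $s>0$ let $Y_n=\lambda_nS_{s/\phi(\lambda_n)}$, whose Laplace transform is $e^{-s\phi_n}$. The mean of $e^{-Y_n/2}$ tends to $e^{-s/2}$ and its variance tends to $0$. Hence $Y_n\to s$ in probability. By \eqref{e:tail}, $\phi(\lambda_n)E_{1/\lambda_n}\to1$ in probability. Taking $t=1/\lambda_n$ and $\xi=2C\phi(\lambda_n)$ in \eqref{e:mult} and letting $n\to\infty$, we get $2C\leq C$, a contradiction. \qed

\begin{remark}\label{R:2}\rm
\begin{description}
\item{(i)} Theorem \ref{T:2} is a counterpart, for inverse subordinators, of the theorem of Carasso and Kato \cite{CK}. They characterize the subordinators that turn every bounded semigroup into an analytic one by a total variation bound on $\partial_s\P(S_s\in\cdot)$.

\item{(ii)} Densities of subordinators and their inverses are studied in \cite{CKKW2,GLT} under conditions that include a lower scaling bound. Ascione, Savov and Toaldo \cite{AST} prove smoothness and obtain asymptotics for the density of $E_t$, under hypotheses that make a Laplace inversion integral converge absolutely on a suitable contour. Theorem \ref{T:2}(c) requires only an upper scaling bound, and that bound is also necessary.

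\item{(iii)} The conditioning in Lemma \ref{L:conc} is in the spirit of the Littlewood--Offord and Kolmogorov--Rogozin arguments, and \eqref{e:avg} is a form of the reverse Esseen inequality; see \cite[Chapter III]{Pe}. The weight in Step 2 of Proposition \ref{P:F} is the second Poisson--Charlier polynomial.
\end{description}
\end{remark}

\begin{example}\label{E:2}\rm
\begin{description}
\item{(i)} Condition (a) of Theorem \ref{T:2} holds for the stable, tempered stable, truncated stable and gamma subordinators. It also holds for $\kappa=0$ and $\mu=\sum_{n\geq1}\delta_{1/n!}$, where $\lambda\phi'(\lambda)$ is bounded. In the last case $\Psi(2\pi n!)\to0$, so $S_s$ has no density for any $s$. Nevertheless \eqref{e:eq} has a classical solution for every semigroup and every $f$.

\item{(ii)} Absence of drift and smoothness of $\mu$ do not suffice. There is a driftless subordinator with completely monotone L\'evy density such that
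\begin{equation}\label{e:bad}
\sup_{\xi\in\bR}\big|\xi\,\E[e^{i\xi E_t}]\big|=\infty\qquad\hbox{for every }t>0 .
\end{equation}
For the translation group on $L^2(\bR)$, the closed graph theorem then gives, for each $t>0$, an $f$ with $u(t)\notin\sD(\sL)$.

To see this, attach to a finite measure $\nu$ on $[0,1]$ the Laplace exponent $\int\lambda(1+\lambda y)^{-1}\nu(dy)$. Let $\sX$ be the Baire space in the proof of Theorem \ref{T:main}. For $\rho\in\sX$ the drift is zero, and the L\'evy density $x\mapsto\int_0^1y^{-2}e^{-x/y}\rho(y)\,dy$ is completely monotone with infinite mass. As in that proof, the law of $E_t$ is weakly continuous in $(\nu,t)$.

Let $\sX_n$ be the set of $\rho\in\sX$ for which the supremum in \eqref{e:bad} is at most $n$ for some $t\in[1/n,n]$. It is closed. If these sets covered $\sX$, one of them would contain a ball. Passing to a weak limit as before, the same bound would hold at some $t>0$ for a measure $\nu=\rho_1(y)\,dy+\eps\delta_0$, with $\eps>0$ and $\rho_1$ vanishing near $0$. The corresponding subordinator is a drift $\eps$ plus a compound Poisson process, so $E_t$ has an atom at $t/\eps$. By Wiener's theorem its characteristic function cannot tend to $0$, a contradiction. Any $\rho\in\sX\setminus\bigcup_n\sX_n$ satisfies \eqref{e:bad}. \qed
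\end{description}
\end{example}

Theorem \ref{T:2} characterizes smoothing at the rate $\phi(1/t)$. For a fixed subordinator that violates its condition (a), we have no criterion in terms of $\mu$ for the bare inclusion $u(t)\in\sD(\sL)$ to hold for all semigroups and all $f$.

\begin{thebibliography}{99}

\bibitem{AST} G. Ascione, M. Savov and B. Toaldo, Regularity and asymptotics of densities of inverse subordinators. arXiv:2303.13890.

\bibitem{BM} B. Baeumer and M. M. Meerschaert, Stochastic solutions for fractional Cauchy problems. {\it Fract. Calc. Appl. Anal. \bf 4} (2001), 481--500.

\bibitem{Ba} E. Bajlekova, {\it Fractional Evolution Equations in Banach Spaces}. Ph.D. thesis, Eindhoven University of Technology, 2001.

\bibitem{Be} J. Bertoin, {\it L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BT} I. Bio\v{c}i\'c and B. Toaldo, Modelling anomalous diffusion: the role of CTRWs and non-local dynamics. arXiv:2607.27150.

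\bibitem{CK} A. S. Carasso and T. Kato, On subordinated holomorphic semigroups. {\it Trans. Amer. Math. Soc. \bf 327} (1991), 867--878.

\bibitem{C} Z.-Q. Chen, Time fractional equations and probabilistic representation. {\it Chaos Solitons Fractals \bf 102} (2017), 168--174. arXiv:1703.01739.

\bibitem{CKKW1} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Heat kernel estimates for time fractional equations. {\it Forum Math. \bf 30} (2018), 1163--1192.

\bibitem{CKKW2} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Time fractional Poisson equations: representations and estimates. {\it J. Funct. Anal. \bf 278} (2020), 108311.

\bibitem{EN} K.-J. Engel and R. Nagel, {\it One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem{GLT} T. Grzywny, \L. Le\.zaj and B. Trojan, Transition densities of subordinators of positive order. arXiv:1812.06793.

\bibitem{Ko} A. N. Kochubei, General fractional calculus, evolution equations, and renewal processes. {\it Integral Equations Operator Theory \bf 71} (2011), 583--600.

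\bibitem{MS1} M. M. Meerschaert and H.-P. Scheffler, Limit theorems for continuous-time random walks with infinite mean waiting times. {\it J. Appl. Probab. \bf 41} (2004), 623--638.

\bibitem{MS2} M. M. Meerschaert and H.-P. Scheffler, Triangular array limits for continuous time random walks. {\it Stochastic Process. Appl. \bf 118} (2008), 1606--1633.

\bibitem{MK} R. Metzler and J. Klafter, The random walk's guide to anomalous diffusion: a fractional dynamics approach. {\it Phys. Rep. \bf 339} (2000), 1--77.

\bibitem{Pe} V. V. Petrov, {\it Sums of Independent Random Variables}. Springer, 1975.

\bibitem{Pr} J. Pr\"uss, {\it Evolutionary Integral Equations and Applications}. Birkh\"auser, 1993.

\bibitem{Si} C.-S. Sin, Cauchy problem for general time fractional diffusion equation. arXiv:2202.12455.

\bibitem{St} E. M. Stein, {\it Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press, 1970.

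\bibitem{T} B. Toaldo, Convolution-type derivatives, hitting-times of subordinators and time-changed $C_0$-semigroups. {\it Potential Anal. \bf 42} (2015), 115--140.

\bibitem{VZ} V. Vergara and R. Zacher, Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods. {\it SIAM J. Math. Anal. \bf 47} (2015), 210--239.

\end{thebibliography}

\end{document}
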